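\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\dint}{d_{\mathrm{inter}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}

\title{Collared disks and the spectral bound on barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kislev and Shelukhin proved that for a wide Lagrangian submanifold the spectral
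norm bounds the boundary depth, and controls the Floer barcode up to a shift. We
give a shorter proof of this theorem and of its Hamiltonian counterpart, with the
same constant and the same shift. We keep their idea of multiplying by classes of
low action that represent the unit. The filtered identities this requires all
follow from one observation about smooth disks carrying Hamiltonians on collars
of their boundary. The argument needs no consistent choices over moduli spaces of
disks, no filtered pearl complex, and no action estimates for PSS maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The homology groups of the sublevel sets of a Morse function, or of an action
functional, form a \emph{persistence module}: a family $V=\{V^t\}_{t\in\R}$ of
vector spaces with compatible structure maps $V^s\to V^t$ for $s\le t$. Write
$V^\infty$ for its direct limit, and $V[c]^t=V^{t+c}$ for its shift by $c$. A
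\emph{$\delta$-interleaving} of $V$ and $W$ is a pair of morphisms
$V\to W[\delta]$, $W\to V[\delta]$ whose two compositions are the structure maps.
The infimum of such $\delta$ is the interleaving distance $\dint(V,W)$. It equals
the bottleneck distance between the barcodes of $V$ and $W$ (see \cite{BL}). The
\emph{boundary depth} $\beta(V)$, introduced by Usher \cite{U1,U2}, is the length
of the longest finite bar. Equivalently, it is the least $\beta\geq 0$ such that,
for all $t$, every element of $V^t$ vanishing in $V^\infty$ vanishes in
$V^{t+\beta}$.

Let $(M,\om)$ be a closed connected symplectic manifold of dimension $2n$, and
let $L\subset M$ be a closed connected Lagrangian submanifold. We always assume
that $L$ is \emph{weakly monotone}: $\om=\kappa\mu_L$ on $\pi_2(M,L)$ for some
$\kappa>0$, and either both sides vanish (the weakly exact case) or the minimal
Maslov number $N_L$ is at least $2$. The manifold $M$ is weakly monotone if the
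diagonal in $(M\times M,\om\oplus-\om)$ is. As in \cite{KS}, the ground field is
$\bF_2$. One calls $L$ \emph{wide} \cite{BC} if its quantum homology $QH(L)$ is
isomorphic to $H_*(L)\otimes\Lambda$, where $\Lambda$ is the Novikov field.

For $H\in\cH=C^\infty([0,1]\times M)$ and $r\in\Z$, Floer theory of contractible
chords and orbits gives persistence modules $V_r(L,H)$ and $V_r(H)$, which are
Lipschitz in Hofer's metric \cite{PS,U2}. Let $\beta(L,H)$ and $\beta(H)$ be
their boundary depths, maximized over $r$. Let $G\#F$ and $\ol F$ be the usual
Hamiltonians generating $\phi^t_G\phi^t_F$ and $(\phi^t_F)^{-1}$. The spectral
invariant $c([L],H)$ is the infimum of the levels $t$ for which the unit $[L]$
lies in the image of $V(L,H)^t\to V(L,H)^\infty\cong QH(L)$, and $c([M],H)$ is
defined in the same way (see \cite{Vit,Lec,LZ}). The spectral norms are
\[
\gamma(L,H)=c([L],H)+c([L],\ol H),\qquad \gamma(H)=c([M],H)+c([M],\ol H).
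\]

Kislev and Shelukhin answered a question of Usher by the following theorem
\cite[Theorem 1]{KS}. The purpose of this note is to simplify its proof.

\begin{thm}\label{thm:A}
If $L$ is wide, then $\beta(L,H)\le\gamma(L,H)$ for all $H\in\cH$. If $M$ is
weakly monotone, then $\beta(H)\le\gamma(H)$ for all $H\in\cH$.
\end{thm}

\subsection{The interleaving distance and the spectral norm}

We prove the theorem in its full form \cite[Theorems 2 and 3]{KS}, which controls
the whole barcode.

\begin{thm}\label{thm:B}
Let $L$ be wide. For all $F,G\in\cH$ and $r\in\Z$,
\[
\dint\big(V_r(L,F),V_r(L,G)[c]\big)\le\tfrac12\,\gamma(L,G\#\ol F),
\]
where $c=\frac12\big(c([L],G\#\ol F)-c([L],F\#\ol G)\big)$.
\end{thm}

\begin{thm}\label{thm:C}
Let $M$ be weakly monotone. For all $F,G\in\cH$ and $r\in\Z$,
\[
\dint\big(V_r(F),V_r(G)[c]\big)\le\tfrac12\,\gamma(G\#\ol F),
\]
where $c=\frac12\big(c([M],G\#\ol F)-c([M],F\#\ol G)\big)$.
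\end{thm}

\subsection{Collared disks and earlier proofs}

The interleaving maps are those of \cite{KS}: multiplication by classes $x$ and
$y$ of nearly minimal action that represent the unit. That idea is theirs, and
our proof still uses products and the standard gluing theorem. What we shorten is
the proof that the two maps are inverse up to the right shift.

In \cite[Sections 2.5--2.7 and 4]{KS} this takes three constructions.
\begin{enumerate}
\item A filtered product and a filtered associator are built from cylindrical
strips and perturbation data, chosen consistently over compactified moduli spaces
of marked disks.
\item Action estimates for the PSS maps in both directions compare the Floer
complex with the filtered pearl complex. They also give a cycle of small action
that acts as the identity.
\item Usher's theorem on the boundary depth of wide Lagrangians
\cite[Theorem 1.7]{U2} provides a primitive of controlled action for the
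difference between this cycle and $xy$.
\end{enumerate}

We replace (1) and (2) by a single argument. The action estimate for a Floer
operation does not involve the complex structure of the domain. The filtered
operation therefore depends only on a \emph{smooth} disk with a Hamiltonian
$1$-form (Lemma \ref{lma:op}). We put the Hamiltonians on collars of the boundary
arcs. Gluing two collared disks gives a collared disk, and this proves both
associativity and the unit property (Proposition \ref{prop:prod}). We replace (3)
by a short rank count (Lemma \ref{lma:wide}). Theorem \ref{thm:B} is then the
computation
\[
(zx)y=z(xy)=ze=z
\]
in filtered homology. Everything we quote is listed in Section \ref{sec:prelim}.

\begin{rmk}
The argument of \cite{KS} was adapted to exact Lagrangians in \cite{Jan}.
Biran, Cornea and Zhang \cite{BCZ} compare the spectral distance with an
interleaving-type distance by means of the Yoneda embedding of a filtered Fukaya
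category; see \cite{Amb,ABC} for the monotone case. Asano and Ike \cite{AI} obtain
a related comparison in cotangent bundles using sheaves. In these two approaches
the algebra is also brief, but one must first construct the filtered
$A_\infty$-category or the sheaf quantization. Neither is needed here.
\end{rmk}

\begin{rmk}
Our tools have familiar sources. Operations defined by Hamiltonian $1$-forms are
as in Seidel's book \cite{Sei}, and estimating them by curvature is standard (see
\cite{LZ,BCS,AAC}). Flat forms supported on disjoint bands go back to
Abbondandolo and Schwarz \cite{AS}, and underlie the cylindrical strips of
\cite{KS}. Our collars are a gauge-equivalent way of placing the boundary of a
polygon on the Lagrangians $(\phi^1_F)^{-1}L$. Switching a Hamiltonian on and off
along a neck is the device used by Chekanov \cite{Che}.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}

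\subsection{Floer persistence modules}\label{sec:floer}

We follow \cite{LZ}. The sign convention is $\iota_{X_H}\om=-dH$, and $H$ is
\emph{non-degenerate} if $\phi^1_H(L)$ is transverse to $L$. For such $H$ we fix
a regular almost complex structure. The complex $CF(L,H)$ is generated by capped
chords $(x,\ol x)$ from $L$ to $L$, where cappings of equal area are identified.
It is filtered by the action
\[
\cA(x,\ol x)=\int_0^1H(t,x(t))\,dt-\int_{\ol x}\om ,
\]
and $V_r(L,H)^t$ is the homology in degree $r$ of the subcomplex $\{\cA<t\}$. Up
to isomorphism it does not depend on the almost complex structure. The Novikov
field is $\Lambda=\bF_2((q^{-1}))$, where $q$ raises the degree by $N_L$ and the
action by $A_L=\kappa N_L$. In the weakly exact case $\Lambda=\bF_2$, and all
terms involving a non-zero power of $q$ are to be omitted.

We use the same letter for a class and for its images under the structure maps.
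An identity holds \emph{at level $t$} if it holds in $V^t$. We need the following
standard properties (see \cite[Theorem 2, Proposition 3]{LZ} and
\cite[Section 6]{U2}).

\begin{itemize}
\item[(P1)] The module $V_r(L,H)$, in the distance $\dint$, and the number
$c([L],H)$ are $1$-Lipschitz in $H$ for the uniform norm. Barcodes, boundary
depth and spectral invariants are extended to degenerate $H$ by continuity.
\item[(P2)] If $H$ and $H'$ define the same element of the universal cover of
$\Ham(M,\om)$ and have the same mean over $[0,1]\times M$, then
$V_r(L,H)\cong V_r(L,H')$ and $c([L],H)=c([L],H')$.
\item[(P3)] If $QH(L)\neq0$, then $\gamma(L,H)\ge0$.
\item[(P4)] For the diagonal $\Delta$ of a weakly monotone $M$, we have
$V_r(H)\cong V_r(\Delta,H\oplus0)$ and $c([M],H)=c([\Delta],H\oplus0)$. Moreover
$QH(\Delta)\cong QH(M)=H_*(M)\otimes\Lambda$, so $\Delta$ is wide
\cite[Theorem 5, Sections 2.7 and 4.2.2]{LZ}.
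\end{itemize}

\subsection{Operations on Floer complexes}\label{sec:ops}

Let $\Sigma$ be a smooth oriented closed disk with $d+1\geq 1$ boundary points
removed. Of its ends, $d$ are inputs, with coordinates
$(s,t)\in(-\infty,0]\times[0,1]$. The last is the output, with coordinates in
$[0,\infty)\times[0,1]$. Let $\fh$ be a $1$-form on $\Sigma$ with values in
$C^\infty(M)$ that vanishes on $T\del\Sigma$. We require that, for large $|s|$,
it equal $H_i\,dt$ on the $i$-th input and $H_0\,dt$ on the output, with all
$H_i$ non-degenerate. We call $(\Sigma,\fh)$ a \emph{decorated disk}. A
diffeomorphism of decorated disks preserves the orientation and the form, and is
a translation in $s$ far out on each end.

Choose a complex structure $j$ on $\Sigma$ and a $\Sigma$-dependent
$\om$-compatible almost complex structure $J$ on $M$. Far out on the ends, they
must be the standard structure and the ones fixed for the $H_i$. The Floer
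equation for $u:(\Sigma,\del\Sigma)\to(M,L)$ is $(du-X_\fh)^{0,1}=0$. We quote
four facts, none of which mentions the filtration. See \cite[Section 8]{Sei},
and for the monotone case \cite[Section 2]{LZ} and \cite[Sections 3, 5]{Zap}.

\begin{itemize}
\item[(O1)] After an arbitrarily small compactly supported perturbation, the
triple $(j,J,\fh)$ is regular. Counting rigid solutions then gives a chain map
\[
CF(L,H_1)\otimes\dots\otimes CF(L,H_d)\to CF(L,H_0)
\]
of degree $(1-d)n$. For a strip with $s$-independent data it is the identity.
\item[(O2)] Take a path between two regular triples that is constant outside a
compact subset of $\Sigma$. After an arbitrarily small perturbation with fixed
endpoints, counting solutions along the path gives a chain homotopy.
\item[(O3)] Glue the output of one regular triple to a matching input of another
along a sufficiently long neck. The result is regular, and its chain map is the
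composition.
\item[(O4)] Under the identifications $V(L,H)^\infty\cong QH(L)$, any disk with
$d=2$ induces the product, and any disk with $d=0$ gives the unit $[L]$.
\end{itemize}

If $\fh=A\,ds+B\,dt$ in local oriented coordinates, its curvature is
\[
R(\fh)=\big(\del_sB-\del_tA+\om(X_A,X_B)\big)\,ds\wedge dt .
\]
It has compact support. We put
\[
\cost(\fh)=\int_\Sigma\max_M R(\fh).
\]
The energy density of a solution $u$ is $u^*\om-d(\fh(u))+R(\fh)(u)$, and it is
non-negative. If $u$ has capped inputs $x_1,\dots,x_d$ and output $x_0$ with the
induced capping, Stokes' theorem gives
\begin{equation}\label{eq:energy}
\cA(x_0)\le\cA(x_1)+\dots+\cA(x_d)+\cost(\fh).
\end{equation}

\subsection{Small Hamiltonians}\label{sec:small}

Take a Morse function $f\ge0$ on $L$. Pull it back to a Weinstein neighborhood
and cut it off, to get a function $K_0\ge0$ on $M$. For small $\lambda>0$ the
Hamiltonian $K=\lambda K_0$ is non-degenerate, and its chords are the critical
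points of $f$. Thus $CF(L,K)=C\otimes\Lambda$, where $C$ is the $\bF_2$-span of
these points. The generator $q^ip$ has degree $\ind(p)+iN_L$ and action
$K(p)+iA_L$. By Oh's theorem \cite{Oh} (see also \cite[Section 5]{Bir}), for
small $\lambda$ and a suitable almost complex structure,
\begin{equation}\label{eq:oh}
\del=\del_0+q^{-1}\del_1+q^{-2}\del_2+\cdots,\qquad H(C,\del_0)\cong H_*(L),
\end{equation}
where the $\del_i$ are endomorphisms of $C$. Given $\eps>0$, we fix such a $K$
with
\[
0\le K<\eps .
\]
The next lemma is a form of \cite[Theorem 1.7(ii)]{U2}, which we prove directly.
It is the only place where wideness is used.

\begin{lma}\label{lma:wide}
If $L$ is wide, every class in $V_r(L,K)^t$ that vanishes in $V_r(L,K)^\infty$
vanishes at level $t+\eps$.
\end{lma}

\begin{proof}
We have $\dim_\Lambda QH(L)=\dim C-2\rank_\Lambda\del$ and
$\dim H_*(L)=\dim C-2\rank\del_0$. So wideness gives
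$\rank_\Lambda\del=\rank\del_0$. Let $U\subset C$ be a graded complement of
$\ker\del_0$. By \eqref{eq:oh}, if $w\in U\otimes\Lambda$ is non-zero, then
$\del w$ is non-zero and has the same highest power of $q$ as $w$. Hence $\del$
is injective on $U\otimes\Lambda$. By the equality of ranks, it maps this space
onto the space of all boundaries.

Thus every non-zero boundary $z$ has a primitive $w$ with the same highest power
$q^i$. Then $\cA(z)\ge iA_L$ and $\cA(w)<iA_L+\eps\le\cA(z)+\eps$.
\end{proof}

\section{Collared disks}\label{sec:disks}

\subsection{Filtered operations}

Neither $j$ nor $J$ appears in \eqref{eq:energy}. This has the following
consequence.

\begin{lma}\label{lma:op}
A decorated disk $(\Sigma,\fh)$ and a number $\delta>\cost(\fh)$ determine maps
\[
V(L,H_1)^{t_1}\otimes\dots\otimes V(L,H_d)^{t_d}\to
V(L,H_0)^{t_1+\dots+t_d+\delta}
\]
that commute with the structure maps. They have the following properties.
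\begin{enumerate}
\item[(a)] They are unchanged by diffeomorphisms, and by compactly supported
deformations of $\fh$ through forms of cost less than $\delta$.
\item[(b)] Gluing two decorated disks, and adding their numbers $\delta$,
corresponds to composing the maps.
\item[(c)] The strip with the form $H\,dt$ gives the structure map.
\end{enumerate}
\end{lma}

\begin{proof}
Call a regular triple $(j,J,\fh')$ \emph{admissible} if $\fh'$ is joined to $\fh$
by a compactly supported deformation through forms of cost less than $\delta$.
The cost is continuous under small perturbations supported in a fixed compact
set, so admissible triples exist by (O1). By \eqref{eq:energy}, the chain map of
such a triple raises the action by less than $\delta$. We take the induced map on
filtered homology.

The spaces of choices of $j$ and of $J$ are path connected. Hence any two
admissible triples are joined by a path along which the cost is less than
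$\delta$, and this remains true after a small perturbation of the path. By
\eqref{eq:energy}, the homotopy in (O2) also raises the action by less than
$\delta$. So the maps do not depend on the triple. This proves (a), since triples
can be pulled back by diffeomorphisms.

On a neck the form is $H\,dt$. So the glued decorated disk does not depend on the
length of the neck, up to diffeomorphism, and its cost is the sum of the two
costs. Gluing admissible triples along a long neck therefore gives an admissible
triple, and (b) follows from (O3). Property (c) is part of (O1).
\end{proof}

\subsection{Hamiltonians on collars}

Fix $F,G\in\cH$ that vanish for $t$ near $0$ and $1$, and such that $F$, $G$ and
$G\#\ol F$ are non-degenerate. We call the three Hamiltonians $0,F,G$
\emph{labels}. Fix $\eps$ and $K$ as in Section \ref{sec:small}, and a smooth
function $\sigma\ge0$ supported in $(\frac13,\frac23)$ with integral $1$. For
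labels $X,Y$ set
\[
H_{X,Y}(t,\cdot)=
\begin{cases}
-3X(1-3t,\cdot), & 0\le t\le\frac13,\\
0, & \frac13\le t\le\frac23,\ X\ne Y,\\
\sigma(t)\,K\circ\phi^1_X, & \frac13\le t\le\frac23,\ X=Y,\\
3Y(3t-2,\cdot), & \frac23\le t\le1 .
\end{cases}
\]
Its flow runs that of $X$ backwards, then that of the middle term, and then that
of $Y$. If $X\ne Y$, it has the same class in the universal cover, and the same
mean, as $Y\#\ol X$. If $X=Y$, the same holds with $K$ in place of $Y\#\ol X$,
because $K$ generates the conjugate by $\phi^1_X$ of the flow of
$K\circ\phi^1_X$. In particular $H_{X,Y}$ is non-degenerate. Write
$W(X,Y)=V(L,H_{X,Y})$. By (P2),
\begin{equation}\label{eq:ident}
\begin{gathered}
W(0,X)\cong V(L,X)\quad(X=F,G),\qquad W(X,X)\cong V(L,K),\\
c([L],H_{X,Y})=c([L],Y\#\ol X)\quad(X\ne Y).
\end{gathered}
\end{equation}

Given labels $X_0,\dots,X_d$, we define a decorated disk $D(X_0,\dots,X_d)$ with
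$d$ inputs. Number the boundary arcs $C_0,\dots,C_d$ so that the sides $t=0$ and
$t=1$ lie on $C_{i-1}$ and $C_i$ for the $i$-th input, and on $C_0$ and $C_d$ for
the output. Choose disjoint collars $C_i\times[0,1]$ of the arcs, with transverse
coordinate $\rho$ equal to $1$ on $C_i$. On each end we require the collars to be
the two outer thirds of the strip, with $\rho=1-3t$ and $\rho=3t-2$. Define
\[
\fh=X_i(\rho,\cdot)\,d\rho\ \text{ on the collar of }C_i,\qquad
\fh=0\ \text{ elsewhere.}
\]
This form is smooth and vanishes on $T\del\Sigma$. Its curvature is zero, because
on each collar it has only a $d\rho$-component and is constant along $C_i$. By
the uniqueness of collars, the disk with this form is determined by its labels up
to diffeomorphism.

Finally, on each end whose two sides carry the same label $X$, add the term
\begin{equation}\label{eq:switch}
\chi(s)\,\sigma(t)\,K\circ\phi^1_X\,dt ,
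\end{equation}
where $\chi$ is monotone, equals $0$ near $s=0$, and equals $1$ for $|s|\ge1$.
Now the Hamiltonian on every end with labels $X,Y$ is $H_{X,Y}$. The term
\eqref{eq:switch} is supported away from the collars, so its curvature is
$\chi'(s)\sigma(t)K\circ\phi^1_X\,ds\wedge dt$. This is non-positive on an input,
and contributes $\max K$ to the cost on the output. Hence every
$D(X_0,\dots,X_d)$ has cost less than $\eps$.

Apply Lemma \ref{lma:op} with $\delta=\eps$ to $D(X,Y,Z)$ and to $D(X)$. We
obtain a product of degree $-n$ and a class,
\[
W(X,Y)^s\otimes W(Y,Z)^t\to W(X,Z)^{s+t+\eps},\qquad e_X\in W_n(X,X)^\eps .
\]

\begin{prop}\label{prop:prod}
Let $\{X,Y\}=\{F,G\}$, and let $z\in W(0,X)^t$, $x\in W(X,Y)^{s}$ and
$y\in W(Y,X)^{s'}$. Then
\[
(zx)y=z(xy)\ \text{ at level }t+s+s'+2\eps,\qquad
ze_X=z\ \text{ at level }t+2\eps .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lma:op}(b), each of $(zx)y$, $z(xy)$ and $ze_X$ is computed, with
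$\delta=2\eps$, by a disk glued from two collared disks. Collars glue to collars.
So in the first case the glued disk is $D(0,X,Y,X)$. In the second and third
cases it is $D(0,X,Y,X)$ and $D(0,X)$ respectively, with an additional compactly
supported term on the neck, made of two copies of \eqref{eq:switch}.

This term is the only source of curvature, and its cost is at most $\max K$.
Multiplying it by a number in $[0,1]$ multiplies the cost by that number. By
Lemma \ref{lma:op}(a) we may therefore delete it. Thus $(zx)y$ and $z(xy)$ are
computed by the same decorated disk. The disk $D(0,X)$ is the strip with the form
$H_{0,X}\,dt$, so $ze_X=z$ by Lemma \ref{lma:op}(c).
\end{proof}

\section{Interleavings}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By (P1) and a $C^\infty$-small perturbation, we may assume that $F$, $G$ and
$G\#\ol F$ are non-degenerate. By (P2) and a reparametrization of time, we may
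assume that $F$ and $G$ vanish near $t=0,1$. Put
\[
a=c([L],G\#\ol F),\qquad b=c([L],F\#\ol G),\qquad
\gamma=a+b=\gamma(L,G\#\ol F).
\]
Then $\gamma\ge0$ by (P3). Fix $\eps>0$. By \eqref{eq:ident} there are classes
\[
x\in W_n(F,G)^{a+\eps},\qquad y\in W_n(G,F)^{b+\eps}
\]
that map to $[L]$ at level $\infty$.

The classes $xy$ and $e_F$ both lie in $W_n(F,F)^{\gamma+3\eps}$, and both map to
$[L]$ by (O4). Since $W(F,F)\cong V(L,K)$, Lemma \ref{lma:wide} gives
\begin{equation}\label{eq:key}
xy=e_F\quad\text{at level }\gamma+4\eps .
\end{equation}
For $z\in W_r(0,F)^t$, Proposition \ref{prop:prod} and \eqref{eq:key} now give
\[
(zx)y=z(xy)=ze_F=z\quad\text{at level }t+\gamma+5\eps .
\]
Exchanging $F$ and $G$, we get $(z'y)x=z'$ at the same level for
$z'\in W_r(0,G)^t$. Hence the morphisms
\[
(\,\cdot\,)x:W_r(0,F)\to W_r(0,G)[a+3\eps],\qquad
(\,\cdot\,)y:W_r(0,G)\to W_r(0,F)[b+3\eps]
\]
compose, in either order, to the structure maps with shift $\gamma+6\eps$. With
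$c=\frac12(a-b)$ we have $a=\frac\gamma2+c$ and $b=\frac\gamma2-c$. So these
morphisms form a $(\frac\gamma2+3\eps)$-interleaving of
$W_r(0,F)\cong V_r(L,F)$ and $W_r(0,G)[c]\cong V_r(L,G)[c]$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By (P4), this is Theorem \ref{thm:B} for the diagonal and the Hamiltonians
$F\oplus0$ and $G\oplus0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $V$ and $W$ are $\delta$-interleaved, then $\beta(V)\le\beta(W)+2\delta$.
Indeed, let a class in $V^t$ vanish in $V^\infty$. Its image in $W^{t+\delta}$
vanishes at level $t+\delta+\beta(W)$, so the class itself vanishes at level
$t+2\delta+\beta(W)$.

Shifts do not change $\beta$. Hence Theorem \ref{thm:B} for $F=K$ and $G=H$,
together with Lemma \ref{lma:wide}, gives
\[
\beta(L,H)\le\eps+\gamma(L,H\#\ol K).
\]
As $\eps\to0$ we have $K\to0$ in $C^\infty$, and (P1) yields
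$\beta(L,H)\le\gamma(L,H)$. The absolute case follows by (P4).
\end{proof}

\section{Discussion}

\begin{rmk}
In \cite{KS} the barcodes are also considered over the larger Novikov field whose
variable has degree $1$. This replaces $V_r(L,H)$ by a finite direct sum of
shifts of the modules $V_{r'}(L,H)$, with shifts independent of $H$. Theorems
\ref{thm:A}--\ref{thm:C} therefore hold with these coefficients too.
\end{rmk}

\begin{rmk}
Let $L$ be monotone with $QH(L)\ne0$, but not necessarily wide. In this case
\cite[Section 4]{KS} gives a bound with $\gamma+\beta(L,0)$ in place of $\gamma$.
The proof above shows that Theorem \ref{thm:B} holds with no error term whenever
\[
\gamma<A_L\quad\text{or}\quad\gamma>\nu A_L,\qquad
\text{where }\nu=\lfloor (n+1)/N_L\rfloor .
\]
Both conditions are open. To get \eqref{eq:key}, it is enough that
$V_n(L,K)^t\to V_n(L,K)^\infty$ be injective for $t=\gamma+3\eps$ and small
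$\eps$. Take $f$ with a single local maximum. That point is the only generator of
degree $n$ and action less than $A_L$. So for $\eps\le t\le A_L$ the space
$V_n(L,K)^t$ has dimension at most $1$, and it contains a class mapping to
$[L]\ne0$. On the other hand, all generators of degree $n+1$ have action less
than $\nu A_L+\eps$, which gives injectivity for $t\ge\nu A_L+\eps$.

In particular the barcode, up to shift, is continuous in the Lagrangian spectral
norm for every such $L$. We do not know whether the error term can also be
removed in the remaining range of $\gamma$.
\end{rmk}

\end{document}
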